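\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}_{k\times n}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PRV}{\overline{C}_w}
\newcommand{\p}{\mathfrak{p}_w}

\title{Filtering the Equations of Pawlowski--Rhoades Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Billey and Ryan showed that a Pawlowski--Rhoades variety in the space
$X_{n,k}$ of spanning line configurations is the zero set of all the
flag minors that vanish on it, and they asked for a minimal set of
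equations. For every Fubini word we give an explicit set of minors that
defines the variety as a scheme, and no proper subset of which defines
it even as a set. We also study how many flag minors are needed. A
minimum cut in an explicit digraph always suffices. It is optimal within
a factor of $k$, and exactly optimal for permutations, which gives a
min--max solution in type $A$ to a problem of Fomin and Zelevinsky. In
the worst case, the number of flag minors needed is
$\max_{h<k}\binom nh$ up to absolute constants, for all $n$ and $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix integers $2\le k\le n$. A \textbf{Fubini word} is a word
$w=w_1\cdots w_n$ whose set of letters is $[k]=\{1,\dots,k\}$, and
$\W_{n,k}$ is the set of these words. In particular, $\W_{n,n}=S_n$. Let
$\F$ consist of the complex $k\times n$ matrices of rank $k$ in which
every column is nonzero. Its quotient by column scaling is the
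\textbf{space of spanning line configurations} $X_{n,k}$. Pawlowski and
Rhoades \cite{PR} introduced this space as a flag variety for the Delta
Conjecture and decomposed it into cells $C_w$, one for each
$w\in\W_{n,k}$. The closure $\PRV$ is a \textbf{PR variety}.

Write $\Delta_{I,J}$ for the minor with rows $I$ and columns $J$. The
\textbf{flag minors} are the minors $\Delta_J=\Delta_{[|J|],J}$. Let
$T_w$ be the family of sets $J\subseteq[n]$, with $1\le|J|\le k$, for
which $\Delta_J$ is identically zero on $C_w$. Our starting point is the
following theorem of Billey and Ryan; see also \cite{Ry}.

\begin{theorem}\label{thm:BR}\cite[Thm.~1.5]{BR}
The common zero set in $X_{n,k}$ of the $\Delta_J$ with $J\in T_w$ is
$\PRV$.
\end{theorem}

Billey and Ryan remark that fewer equations suffice, and they ask for a
minimal set of equations defining $\PRV$ \cite[Open Problem~5.6]{BR}.
When $k=n$, the flag minors are the Pl\"ucker coordinates of the flag
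spanned by the rows, and $\PRV$ corresponds to a Schubert variety. Here
the scheme-theoretic form of Theorem~\ref{thm:BR} is classical
\cite{Ra}. Fomin and Zelevinsky asked for the fewest Pl\"ucker
coordinates that cut out a given Schubert variety
\cite[Problem~6.1]{FZ}, and they proved a lower bound of order
$2^{n/2}/\sqrt n$ for one family of permutations. We address both
questions.

\begin{definition}\label{def:defines}
Let $V_w\subseteq\F$ be the preimage of $\PRV$. A family of polynomials
\textbf{defines $\PRV$ as a set} if its zero set in $\F$ is $V_w$. It
\textbf{defines $\PRV$ as a scheme} if it generates the radical ideal of
$V_w$ in the local ring of every point of $\F$. Let $\mu(w)$ and
$\sigma(w)$ be the least numbers of flag minors that define $\PRV$ as a
set and as a scheme, respectively.
\end{definition}

We identify a family of minors with its family of indices. A word is
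\textbf{convex} if the occurrences of each letter are consecutive. Every
PR variety is obtained from that of a convex word by permuting columns
(see Section~\ref{sec:background}), so \emph{we assume throughout that
$w$ is convex}. Words called $u$ or $v$ need not be convex.

Let $r(p,q)$ be the number of distinct letters at most $p$ in
$w_1\cdots w_q$. For $h\le k$, call $X\subseteq[n]$
\textbf{$h$-independent} if $|X\cap[q]|\le r(h,q)$ for all $q$, and
\textbf{$h$-dependent} otherwise. The Alpha Test of \cite{BR} says that
\begin{equation}\label{eq:alpha}
J\in T_w\iff J\text{ is $|J|$-dependent}.
\end{equation}

\begin{definition}\label{def:excursion}
Let $J\in T_w$ have size $h$. Call $J$ an \textbf{entrance} if
$J\setminus\{j\}\notin T_w$ for some $j\in J$. Call $J$ an \textbf{exit}
if either
\begin{enumerate}
\item $h=k$ and $1\in J$, or
\item $h<k$, $J$ is $(h+1)$-independent, and $J\cup\{1\}$ is
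$k$-independent.
\end{enumerate}
An \textbf{excursion} is a sequence
$J_a\subset J_{a+1}\subset\dots\subset J_b$ of members of $T_w$, with
$a\le b$ and $|J_i|=i$, from an entrance $J_a$ to an exit $J_b$. A
\textbf{cut} is a subfamily of $T_w$ that contains a member of every
excursion. Let $\nu(w)$ be the largest number of excursions no two of
which share a member.
\end{definition}

By Menger's theorem, $\nu(w)$ is also the least size of a cut. A
smallest cut can be found by one maximum flow computation on a digraph
with vertex set $T_w$. Our first result strengthens
Theorem~\ref{thm:BR}, which concerns the largest cut, $T_w$ itself.

\begin{theorem}\label{thm:excursion}
\textbf{The Excursion Rule.} Let $w\in\W_{n,k}$.
\begin{enumerate}
\item Every cut defines $\PRV$ as a scheme.
\item We have $\nu(w)/k\le\mu(w)\le\sigma(w)\le\nu(w)$.
\item Suppose that $T_w$ has no member of size $k$, as is the case for
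every permutation. Then $G\subseteq T_w$ defines $\PRV$ as a set if and
only if $G$ is a cut. Hence $\mu(w)=\sigma(w)=\nu(w)$.
\item If $k=n$, then $\PRV$ cannot be defined as a set by fewer than
$\nu(w)$ polynomials in the flag minors that are homogeneous in each
column.
\end{enumerate}
\end{theorem}

Part 3 solves the problem of Fomin and Zelevinsky in type $A$, in the
form of a min--max theorem. Next we find the order of the worst case
over the whole range of $n$ and $k$. Put
\[
B(n,k)=\max_{h<k}\binom nh=\binom{n}{\min(k-1,\lfloor n/2\rfloor)}.
\]

\begin{theorem}\label{thm:count}
With maxima taken over $w\in\W_{n,k}$, the following hold.
\begin{enumerate}
\item For all $2\le k\le n$, we have
$\frac19B(n,k)\le\max\mu(w)\le\max\sigma(w)\le7B(n,k)$.
\item If $k=o(\sqrt n)$, then $\max\sigma(w)=(1+o(1))\binom n{k-1}$. The
lower bound remains true when arbitrary polynomials are allowed in place
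of flag minors.
\item If $k=n$, then
$(2-o(1))\binom n{\lfloor n/2\rfloor}\le\max\mu(w)\le
(2\sqrt2+o(1))\binom n{\lfloor n/2\rfloor}$.
\end{enumerate}
\end{theorem}

For Schubert varieties the true order is therefore $2^n/\sqrt n$, while
Theorem~\ref{thm:BR} uses up to $2^n-n-1$ equations. For fixed $k$ it is
$n^{k-1}$, while $|T_w|$ can have order $n^k$.

If all minors are allowed, there is a minimal set of equations in closed
form. The second notion below restates the elusive minors of Gao and
Yong \cite{GY}, which minimally generate the ideal of a matrix Schubert
variety. The third is modeled on broken circuits in matroid theory.

\begin{definition}\label{def:elusive}
Let $I=\{i_1<\dots<i_s\}\subseteq[k]$ and
$J=\{j_1<\dots<j_s\}\subseteq[n]$, with $s\ge1$. The pair $(I,J)$ is
\begin{enumerate}
\item a \textbf{rank pair} if $r(i_s,j_s)<s$;
\item \textbf{elusive} if it is a rank pair, and $r(i_t,j_s)\ge t$ and
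$r(i_s,j_t)\ge t$ for all $1\le t<s$;
\item \textbf{broken} if $1\notin J$ and $r(k,j_t)\le t$ for some
$1\le t<s$.
\end{enumerate}
Let $E_w$ be the set of elusive pairs that are not broken.
\end{definition}

\begin{theorem}\label{thm:minimal}
Let $w\in\W_{n,k}$.
\begin{enumerate}
\item The minors indexed by $E_w$ define $\PRV$ as a scheme.
\item No proper subset of them defines $\PRV$ as a set.
\item Every family of minors that defines $\PRV$ as a set has at least
$4^{-k}|E_w|$ members.
\end{enumerate}
\end{theorem}

This answers the question of Billey and Ryan, with minimality understood
under inclusion.

\begin{example}
Let $w=1132$. The elusive minors are $\Delta_{12,12}$, $\Delta_{13,12}$,
$\Delta_{23,12}$, $\Delta_{12,13}$ and $\Delta_{12,23}$. Only the last
is broken, so the first four form a minimal set of equations. Also,
$T_w=\{12,13,23,123,124\}$. The entrances are $12,13,23,124$ and the
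exits are $13,123,124$. The exits form a cut, and the excursions $(13)$,
$(124)$ and $(12\subset123)$ are disjoint. So $\nu(w)=3$, and
$\Delta_{13},\Delta_{123},\Delta_{124}$ define $\PRV$ as a scheme.
\end{example}

Thus a minimal set need not have minimum size. We do not determine the
minimum size exactly for every word. Proposition~\ref{prop:girth} shows
that doing so would determine the largest number of edges in a graph of
girth at least five on any given number of vertices.

Section~\ref{sec:background} collects the results that we quote.
Section~\ref{sec:proofs} proves the Excursion Rule, along with a test
that describes all defining families of flag minors.
Section~\ref{sec:counting} proves Theorem~\ref{thm:count}, and
Section~\ref{sec:minimal} proves Theorem~\ref{thm:minimal}.

\section{Background}\label{sec:background}

For $v\in\W_{n,k}$, let $M_v\in\F$ be the matrix whose $j$th column is
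the standard basis vector $e_{v_j}$. Then $\Delta_{I,J}(M_v)\ne0$
exactly when $v$ maps $J$ bijectively onto $I$. As in
\cite[Lem.~3.5]{BR}, let $U_v$ be the family of nonempty $J$ with
$\Delta_J(M_v)\neq0$.

Let $\alpha_i$ be the first position of the letter $i$ in $v$. The
\textbf{pattern matrices} of $v$ are obtained from $M_v$ by allowing an
arbitrary entry in position $(i,j)$ whenever $\alpha_i<\alpha_{v_j}$ and
either $i<v_j$ or $j\neq\alpha_{v_j}$. The cell $C_v$ is the image in
$X_{n,k}$ of all products of a lower unitriangular matrix with a pattern
matrix \cite{PR}. Sort the positions $j$ by $\alpha_{v_j}$, breaking
ties from left to right. This turns $v$ into a convex word and permutes
the columns of the pattern matrices in the same way. A column
permutation preserves minors and flag minors up to sign, which justifies
our assumption on $w$.

From now on $\alpha_i$ refers to $w$, so that
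$r(p,q)=|\{i\le p:\alpha_i\le q\}|$. The function $r$ increases by $0$
or $1$ when either argument increases by $1$, and $r(k,1)=1$. It also
satisfies
\begin{align}
r(p,q)&\ge p+q-n,\label{eq:floor}\\
r(p,q)+r(p',q')&\ge r(p,q')+r(p',q)\qquad(p\le p',\ q\le q').
\label{eq:super}
\end{align}

Let $\p$ be the ideal of $\mathbb C[x_{11},\dots,x_{kn}]$ generated by
the minors of all rank pairs. These minors express the conditions that
each northwest $p\times q$ submatrix has rank at most $r(p,q)$.

\begin{theorem}\label{thm:prime}
The ideal $\p$ is prime \cite[\S3]{Fu}, and its zero set in $\F$ is
$V_w$ \cite[\S5]{PR}, \cite[Thm.~5.4]{BR}.
\end{theorem}

Since $V_w$ is a nonempty open subset of the zero set of $\p$, the ideal
$\p$ consists of all polynomials that vanish on $V_w$.

The Alpha Test \cite[Thm.~1.8]{BR} states that a set $J$ of size $h$
lies in $T_w$ if and only if $|\{j\in J:\alpha_{w_j}\le q\}|>r(h,q)$ for
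some $q$. For convex $w$, the left side is $|J\cap[q']|$, where $q'\ge q$
is the last position of the letter $w_q$, and $r(h,q')=r(h,q)$. This
gives \eqref{eq:alpha}. We will use the following immediate facts
without comment. Subsets of $h$-independent sets are $h$-independent. An
$h$-independent set is $h'$-independent for $h\le h'\le k$. If
$J\in T_w$ and $1\notin J$, then replacing any element of $J$ by $1$
gives a member of $T_w$.

Finally, \textbf{Menger's theorem} \cite[Thm.~9.1]{Sc} states that, for
two sets of vertices in a finite digraph, the largest number of
vertex-disjoint paths from the first to the second equals the least size
of a vertex set meeting all such paths.

\section{Proof of the Excursion Rule}\label{sec:proofs}

A \textbf{chain} is a sequence
$\emptyset=J_0\subset J_1\subset\dots\subset J_k\subseteq[n]$ with
$|J_i|=i$. It is \textbf{rooted} if $1\in J_k$. We need one
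combinatorial lemma and one algebraic lemma.

\begin{lemma}\label{lem:chains}
The following hold.
\begin{enumerate}
\item If $X$ is $h$-independent and $|X|<h$, then $X$ remains
$h$-independent when the largest element of $[n]\setminus X$ is added.
\item Let $X\subseteq X'$ be sets of size at most $k$ outside $T_w$. If
the elements of $X'\setminus X$ are added to $X$ in decreasing order,
then every set obtained is outside $T_w$.
\item Every excursion is the intersection of $T_w$ with a rooted chain.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j$ be the new element. The conditions with $q<j$ are unchanged.
For $q\ge j$, the new set contains $[n]\setminus[q]$. So it has at most
$h-(n-q)\le r(h,q)$ elements in $[q]$, by \eqref{eq:floor}.

(2) Let $Y$ be one of the sets obtained, and fix $q$. If no element of
$Y\setminus X$ is in $[q]$, then $|Y\cap[q]|\le r(|X|,q)\le r(|Y|,q)$.
Otherwise $X'\setminus Y\subseteq[q]$, and
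$|Y\cap[q]|\le r(|X'|,q)-|X'\setminus Y|\le r(|Y|,q)$.

(3) Let $J_a\subset\dots\subset J_b$ be an excursion. Choose
$J_{a-1}\subset J_a$ outside $T_w$ and join $\emptyset$ to it by (2). If
$b=k$, we are done. Otherwise, for $b<i<k$, form $J_i$ by adding the
largest missing element to $J_{i-1}$. This element is not $1$, since at
least two elements are missing. By (1) and induction, $J_i$ is
$i$-independent and $J_i\cup\{1\}$ is $k$-independent. Finally, form
$J_k$ by adding $1$ if it is missing, and the largest missing element if
not. In both cases $J_k$ is $k$-independent and contains $1$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $R$ be a local $\mathbb C$-algebra with residue field $\mathbb C$,
and let $A$ be a matrix over $R$ whose reduction lies in $\F$. Put
$\Delta_\emptyset=1$.
\begin{enumerate}
\item If $\Delta_J(A)\ne0$ and $J\neq\emptyset$, then
$\Delta_{J\setminus\{j\}}(A)\neq0$ for some $j\in J$.
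\item If $\Delta_{I,J}(A)\ne0$ and $I\subseteq[h]\subseteq[k]$, then
$\Delta_K(A)\ne0$ for some $K\supseteq J$ of size $h$.
\item If $\Delta_{I,J}(A)\ne0$ and $1\notin J$, then either
$\Delta_{I,(J\setminus\{j\})\cup\{1\}}(A)\ne0$ for some $j\in J$, or
$\Delta_{I\cup\{p\},J\cup\{1\}}(A)\ne0$ for some $p\in[k]\setminus I$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Expand along the last row.

(2) Keep only the top $h$ rows. By Nakayama's lemma the columns then
generate $R^h$. Up to sign, $\Delta_{I,J}(A)$ is the determinant formed
by the columns in $J$ and the vectors $e_i$ with $i\in[h]\setminus I$.
Write each $e_i$ as a combination of columns and expand multilinearly.

(3) Some entry $A_{p1}$ is a unit. Take the columns $J\cup\{1\}$ and the
rows $I$, followed by row $p$. The determinant of this matrix is $0$ if
$p\in I$, and is $\pm\Delta_{I\cup\{p\},J\cup\{1\}}(A)$ otherwise.
Expanding along the last row shows that it equals
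\[
\pm A_{p1}\Delta_{I,J}(A)+\sum_{j\in J}\pm A_{pj}\,
\Delta_{I,(J\setminus\{j\})\cup\{1\}}(A),
\]
and the first term is nonzero.
\end{proof}

We apply Lemma~\ref{lem:local} in the following way. Given a family
$G\subseteq\p$ and a point of $\F$, let $R$ be the local ring of that
point modulo the ideal generated by $G$, and let $A$ be the image in $R$
of the generic matrix $(x_{ij})$. By Theorem~\ref{thm:prime}, $G$
defines $\PRV$ as a scheme if and only if, whenever $R\ne0$, the minor
of every rank pair vanishes on $A$. We call such an $A$ a \textbf{local
solution} of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:excursion}, part 1]
Let $A$ be a local solution of a cut $G$, and let
$Z=\{J\in T_w:\Delta_J(A)\ne0\}$. Then $Z$ contains no exit. Indeed,
starting from an exit in $Z$, we could apply Lemma~\ref{lem:local}(1)
until we left $T_w$. This would give an excursion inside $Z$, although
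$Z\cap G=\emptyset$.

Suppose $Z\ne\emptyset$. Among its members of the largest size $h$,
choose $J$ containing $1$ if possible. If $1\in J$, then $h<k$ because
$J$ is not an exit. If $1\notin J$, then the first alternative of
Lemma~\ref{lem:local}(3) fails by the choice of $J$. So
$\Delta_{[h]\cup\{p\},J\cup\{1\}}(A)\ne0$ for some $p>h$, and again
$h<k$.

In both cases Lemma~\ref{lem:local}(2) gives a set $K\supseteq J$ of
size $h+1$ and a set $K'\supseteq J\cup\{1\}$ of size $k$ whose flag
minors are nonzero on $A$. By the maximality of $h$, neither set is in
$T_w$. Hence $J$ is $(h+1)$-independent and $J\cup\{1\}$ is
$k$-independent. So $J$ is an exit, a contradiction.

Thus $Z=\emptyset$. If $(I,J)$ is a rank pair and $h=\max I$, then $J$
is $h$-dependent, so all its supersets of size $h$ lie in $T_w$. By
Lemma~\ref{lem:local}(2), $\Delta_{I,J}(A)=0$.
\end{proof}

Fomin and Zelevinsky obtained their lower bound by evaluating Pl\"ucker
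coordinates at permutation flags. The matrices $M_v$ play the same role
here, and no other test points are needed.

\begin{theorem}\label{thm:word}
\textbf{The Word Test.} A family $G\subseteq T_w$ defines $\PRV$ as a
set if and only if $G\cap U_v\ne\emptyset$ for every $v\in\W_{n,k}$ with
$T_w\cap U_v\neq\emptyset$.
\end{theorem}

\begin{proof}
If $T_w\cap U_v\ne\emptyset$, then $M_v\notin V_w$, so the condition is
necessary. Conversely, let $A\in\F\setminus V_w$. By
Theorem~\ref{thm:BR}, $\Delta_J(A)\ne0$ for some $J\in T_w$.
Lemma~\ref{lem:local}, with $R=\mathbb C$, extends $J$ to a chain
$(J_i)$ whose flag minors are all nonzero on $A$. Let $L_i$ be the span
of the columns of $A$ in $J_i$, and let $v_j$ be the least $i$ such that
column $j$ lies in $L_i$. Then $v\in\W_{n,k}$ and $J\in U_v$, so there
is a set $K\in G\cap U_v$, of size $h$ say. The columns in $K$ include
one from each $L_i\setminus L_{i-1}$ with $i\le h$, so they form a basis
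of $L_h$. Therefore $\Delta_K(A)$ is a nonzero multiple of
$\Delta_{J_h}(A)$, and $A$ is not a common zero of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excursion}, parts 2--4]
(2) Part 1 and Menger's theorem give $\mu(w)\le\sigma(w)\le\nu(w)$. Let
$G\subseteq T_w$ define $\PRV$ as a set. Form $G'\subseteq T_w$ by
adding to $G$ all the sets $(K\setminus\{j\})\cup\{1\}$ with
$j\in K\in G$ and $1\notin K$, and then discarding the sets of size $k$
that do not contain $1$. Each member of $G$ accounts for at most $k$
members of $G'$, so it suffices to show that $G'$ is a cut.

Extend a given excursion to a rooted chain $(J_i)$ by
Lemma~\ref{lem:chains}(3). Define $v$ by placing the letter $i$ in the
position $J_i\setminus J_{i-1}$, and the letter $v_1$ in every position
outside $J_k$. By the Word Test there is a set $K\in G\cap U_v$, of size
$h$ say. Either $K=J_h$, or $1\notin K$ and
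$J_h=(K\setminus\{j\})\cup\{1\}$ for some $j\in K$. In both cases
$J_h\in G'$. Since $J_h\in T_w$, it belongs to the excursion.

(3) Suppose $G$ defines $\PRV$ as a set. Extend a given excursion to a
chain and define $v$ as in (2), but place the letter $k$ in every
position outside $J_k$. The members of $U_v$ of size less than $k$ are
$J_1,\dots,J_{k-1}$, so $T_w\cap U_v$ is exactly the excursion. By the
Word Test, $G$ is a cut. The converse is part 1.

(4) Let $f$ be a member of a defining family of the stated kind, with
degree $d_j$ in column $j$. Write $f$ as a linear combination of
products of flag minors with these same degrees. If such a product is
nonzero on a permutation matrix, then its factors are indexed by nested
sets. The only such product with the given degrees is
$m=\prod_{t\ge1}\Delta_{\{j:\,d_j\ge t\}}$. Hence there is a constant
$c$ with $f(M_u)=c\,m(M_u)$ for all $u\in S_n$.

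If $c\ne0$, then some factor of $m$ is indexed by a member of $T_w$.
Otherwise Lemma~\ref{lem:chains}(2) refines the index sets to a chain
avoiding $T_w$. The corresponding permutation $u$ then has $M_u\in V_w$
and $f(M_u)\ne0$, which is impossible. Select one such factor for each
$f$ with $c\ne0$. It is nonzero on every $M_u$ on which $f$ is nonzero,
so the selected flag minors pass the Word Test. By (3), there are at
least $\nu(w)$ of them.
\end{proof}

\section{Counting Flag Minors}\label{sec:counting}

We construct two cuts, and then exhibit words that need many equations.
The second cut splits the columns into halves, a device familiar from
the two-part Sperner theorem of Katona \cite{Ka} and Kleitman \cite{Kl}.
In this section $m=\lfloor n/2\rfloor$, an empty maximum is $0$, and an
exponent in a word denotes repetition. Put
\[
H(n,k)=\sum_{x=0}^m\binom mx\max_{0\le y<k-x}\binom{n-m}{y}.
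\]

\begin{lemma}\label{lem:cuts}
For every $w\in\W_{n,k}$,
\[
\nu(w)\le\sum_{h=1}^{k-1}\binom nh
\qquad\text{and}\qquad
\nu(w)\le\binom{n-1}{k-1}+2H(n,k).
\]
\end{lemma}

\begin{proof}
For the first bound, take all members of $T_w$ of size less than $k$,
together with those of size $k$ that are both entrances and exits. This
is a cut. A set $J$ of the second kind contains $1$, and
$J\setminus\{1\}\notin T_w$, since otherwise every $J\setminus\{j\}$
would be in $T_w$. Deleting $1$ from the sets of the second kind
therefore embeds the cut in the family of nonempty sets of size less
than $k$.

For the second bound, let $G_0$ consist of the exits of size $k$. Let
$G_1$ consist of the sets $J$ of size $h<k$ such that $J\cap[m]$ is
$h$-dependent but $(h+1)$-independent. For $J\subseteq[n]$, let $g(J)$
be the least $h\in[k]$ such that
\[
|J\setminus[q]|<h-r(h,q)\quad\text{for some }q\ge n-m,
\]
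or $\infty$ if there is none. The function $g$ is weakly increasing
under inclusion. Since $h-r(h,q)$ is weakly increasing in $h$, we have
$g(J)\le|J|$ exactly when $|J\cap[q]|>r(|J|,q)$ for some $q\ge n-m$. Let
$G_2$ consist of the sets $J$ with $|J|=g(J)<k$. All three families lie
in $T_w$.

Consider a rooted chain $(J_i)$ that meets $T_w$. If $J_k\in T_w$, then
$J_k\in G_0$, so assume $J_k\notin T_w$. If $J_h\cap[m]$ is
$h$-dependent for some $h$, take the largest such $h$. Then $h<k$ and
$J_h\cap[m]\subseteq J_{h+1}\cap[m]$ is $(h+1)$-independent, so
$J_h\in G_1$. Otherwise, since every $q>m$ satisfies $q\ge n-m$, we have
$g(J_h)\le h$ for some $h<k$. For the least such $h$,
\[
h-1<g(J_{h-1})\le g(J_h)\le h,
\]
so $J_h\in G_2$. By Lemma~\ref{lem:chains}(3), $G_0\cup G_1\cup G_2$ is
a cut.

The size of a member of $G_1$ is determined by its intersection with the
first $m$ columns. The size of a member of $G_2$ is determined by its
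intersection with the last $m$ columns. Hence $|G_1|,|G_2|\le H(n,k)$,
while $|G_0|\le\binom{n-1}{k-1}$.
\end{proof}

\begin{lemma}\label{lem:binomial}
We have $H(n,k)\le3B(n,k)$.
\end{lemma}

\begin{proof}
Let $F(d)=\sum_x\binom mx\max_{0\le y\le d-x}\binom my$ and
$y_0=\lfloor m/2\rfloor$. The standard estimates
$\binom m{y_0}\le2^m/\sqrt m$ and $\binom{2m}m\ge4^m/(2\sqrt m)$ give
$F(d)\le2\binom{2m}m$ for all $d$.

We claim that $F(d)\le3\binom{2m}d$ for $0\le d\le m$. Put $x_0=d-y_0$,
so that $2x_0-1\le m$ and $x_0-1\le y_0$. The terms with $x\ge x_0$ are
$\binom mx\binom m{d-x}$, and their sum is at most $\binom{2m}d$. Every
other $x$ equals $x_0-2t-1$ or $x_0-2t-2$ for some $t\ge0$. Unimodality,
log-concavity and symmetry of the binomial coefficients give
\[
\binom mx\binom m{y_0}\le\binom m{x_0-2t-1}\binom m{y_0}
\le\binom m{x_0-t-1}\binom m{y_0-t}\le\binom m{x_0+t}\binom m{y_0-t}.
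\]
These terms therefore sum to at most $2\binom{2m}d$, proving the claim.

If $n=2m$, then $H(n,k)=F(k-1)$ and we are done. If $n=2m+1$, Pascal's
rule gives $H(n,k)\le F(k-1)+F(k-2)$. This is at most $3\binom n{k-1}$
when $k-1\le m$, and it is always at most
$4\binom{2m}m\le3\binom nm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
The upper bounds follow from $\sigma(w)\le\nu(w)$ and the two lemmas.
For part 1, use $\binom{n-1}{k-1}\le B(n,k)$. For part 2, use
$\sum_{h<k}\binom nh=(1+O(k/n))\binom n{k-1}$. For part 3, Stirling's
formula gives
\[
H(n,n)\le2^m\binom{n-m}{\lfloor(n-m)/2\rfloor}
=(\sqrt2+o(1))\binom nm.
\]
We now prove the lower bounds.

(1) Suppose first that $k-1\ge m$. Let $w$ begin with $m+1$, continue
with the other letters in increasing order, and end with $n-k$ more
copies of its last letter. Then $T_w=\{J:1\in J,\ |J|\le m\}$. Each
member of size $m$ is an excursion by itself. By
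Theorem~\ref{thm:excursion}(3),
$\mu(w)\ge\binom{n-1}{m-1}\ge\frac13\binom nm$.

Now suppose $d=k-1<m$, and put $N=n-1$ and $t=\lceil N/(3d)\rceil$. Then
$N\ge3$ and $d<N/2$. The number $\lambda=td/N$ lies in
$[\frac13,\frac23]$, and $t+d\le td+1\le N$. Let
$w=1^{t+1}23\cdots(k-1)k^{n-t-k+1}$, so that $T_w$ consists of the sets
of size at most $k$ with at least two elements in $[t+1]$.

Let $G$ define $\PRV$ as a set, and let $Y\subseteq[n]\setminus[t+1]$
have size $k-2$. We claim that the pairs $e\subseteq[t+1]$ with
$Y\cup e\in G$ form a connected graph on $[t+1]$. Given
$\emptyset\ne X\subsetneq[t+1]$, let $v$ have the letters $1,\dots,k-2$
on $Y$, the letter $k-1$ on $X$, and the letter $k$ elsewhere. Then
$T_w\cap U_v$ consists of the sets $Y\cup e$ where $e$ joins $X$ to
$[t+1]\setminus X$. The claim follows from the Word Test.

Hence $|G|\ge t\binom{N-t}{d-1}$. This is the number of $d$-subsets of
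$[N]$ that meet $[t]$ exactly once. If $\xi$ is the size of the
intersection of $[t]$ with a uniformly random $d$-subset, then
\[
\Pr(\xi=1)\ge\mathbb E\,\xi-\mathbb E\,\xi(\xi-1)\ge\lambda-\lambda^2
\ge\tfrac29.
\]
Thus $\mu(w)\ge\frac29\binom{n-1}{k-1}\ge\frac19\binom n{k-1}$.

(2) Let $n\ge2k-2$, put $b=n-k+1$, and take
$w=12\cdots(k-2)\,k^{n-2k+3}(k-1)^{k-1}$. The rank pairs are $([k-1],J)$
and $([k],J)$ with $J\subseteq[b]$. So $\p$ is generated by the
$\binom b{k-1}$ minors of the first kind. These are linearly independent
forms of degree $k-1$ in variables that vanish at $M_v$, where
$v=k^b12\cdots(k-1)$. Let $\mathfrak m$ be the maximal ideal of $M_v$.
Since $\mathfrak m\p\subseteq\mathfrak m^k$, the forms remain
independent in $\p/\mathfrak m\p$. Any family of polynomials generating
$\p$ locally at $M_v$ therefore has at least $\binom{n-k+1}{k-1}$
members. This number is $(1-O(k^2/n))\binom n{k-1}$.

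(3) Fix $b\ge1$ and let $n$ be large. Call the first $b$ columns left,
the last $b$ right, and the others middle. Define $w\in S_n$ by
\[
\alpha_{m+2i}=i,\qquad\alpha_{m+2b+2i}=n-b+i\qquad(1\le i\le b),
\]
with the remaining $\alpha_h$ running through the middle columns in
increasing order. The set $\{\alpha_1,\dots,\alpha_h\}$ meets each of
the three intervals in an initial segment. So the independence
conditions at the ends of the intervals imply all the others. Put
$\ell(h)=|\{i\in[b]:m+2i\le h\}|$. A set $J$ of size $h$, with $x$ left
and $z$ right elements, is then outside $T_w$ exactly when
\[
x\le\ell(h)\quad\text{and}\quad z\ge\ell(h-2b).
\]

If $x\ge1$ and $h=m+2x-1$, then $J\in T_w$, and $J$ leaves $T_w$ when a
left element is deleted or a middle element is added. If $z<b$ and
$h=m+2b+2z+2$, then $J\in T_w$, and $J$ leaves $T_w$ when a middle
element is deleted or a right element is added. Every set is
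$n$-independent, so each set in these two disjoint families is an
excursion by itself.

In each family there are $(2^b-1)2^b$ choices for the left and right
elements. Each choice fixes the number of middle elements at $n/2+O(b)$,
and so it has $(1+o(1))4^{-b}\binom nm$ completions. Thus
$\mu(w)=\nu(w)\ge(2-2^{1-b}-o(1))\binom nm$, and $b$ was arbitrary.
\end{proof}

We now explain the obstacle to an exact formula for all words. Let
$f(N,k)$ be the least size of a family of $k$-subsets of $[N]$ that
contains a transversal of every partition of $[N]$ into $k$ nonempty
blocks. This function was studied by Bujt\'as and Tuza \cite{BT}, where
the identity for $f(N,N-2)$ used below appears. Write
$\mathrm{ex}(N,\{C_3,C_4\})$ for the largest number of edges in a graph
on $N$ vertices with no cycle of length $3$ or $4$.

\begin{proposition}\label{prop:girth}
Let $k\le N=n-1$ and $w=12\cdots(k-2)(k-1)^{n-k+1}k$. Then
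$\nu(w)=\binom{N-1}{k-1}$ and $\mu(w)=\sigma(w)=f(N,k)$. Allowing
arbitrary minors does not lower this minimum. For $k=N-2$ it equals
$\binom N2-\mathrm{ex}(N,\{C_3,C_4\})$.
\end{proposition}

\begin{proof}
Here $T_w$ consists of the $k$-subsets of $[N]$, and the excursions are
the single sets containing $1$. The minors indexed by $T_w$ generate
$\p$, so no other minor lies in $\p$. By the Word Test, $G\subseteq T_w$
defines $\PRV$ as a set exactly when it contains a transversal of every
partition of $[N]$ into $k$ blocks.

Let $A$ be a local solution of such a $G$. The first $N$ columns of its
reduction have rank $k-1$. Invertible row operations multiply all
maximal minors by a unit, so we may assume that $k-1$ of these columns
of $A$ are $e_1,\dots,e_{k-1}$. Then no $A_{kj}$ with $j\le N$ is a
unit. Put $j\in[N]$ in block $k$ if $A_{kj}\ne0$, and otherwise in block
$i$, where $A_{ij}$ is the last unit in column $j$. If block $k$ were
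nonempty, the minor of each transversal would be a unit times a nonzero
$A_{kj}$, although some transversal lies in $G$. So $A_{kj}=0$ for all
$j\le N$, and $G$ defines $\PRV$ as a scheme.

For $k=N-2$, form the graph whose edges are the pairs $e$ with
$[N]\setminus e\notin G$. A partition into $N-2$ blocks consists of
singletons and either one triple or two pairs. The complements of its
transversals form a triangle or a $4$-cycle, respectively. So $G$
defines $\PRV$ exactly when the graph contains neither.
\end{proof}

The exact value of $\mathrm{ex}(N,\{C_3,C_4\})$ is unknown in general.
For $N=3250$ it would decide whether a Moore graph of degree $57$
exists. For fixed $k$, Bujt\'as and Tuza proved that
$f(N,k)=(1+o(1))\frac2N\binom Nk$ \cite{BT}. Hence
$\nu(w)/\sigma(w)\to k/2$ for these words, and the factor $k$ in the
Excursion Rule is best possible up to a factor of $2$.

\section{Minimal Sets}\label{sec:minimal}

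We first show that the broken minors are redundant on $X_{n,k}$. We then
attach to each member of $E_w$ a Fubini word at which it is the only
nonzero member.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}, part 1]
Let $A$ be a local solution of $E_w$. We show that $\Delta_{I,J}(A)=0$
for every rank pair $(I,J)$, by induction on the sum of the elements of
$J$. There is nothing to prove if $(I,J)\in E_w$.

Suppose $(I,J)$ is not elusive. If $r(i_t,j_s)<t$ for some $t<s$, use
Laplace expansion along the first $t$ rows. If $r(i_s,j_t)<t$, expand
along the first $t$ columns. Either expansion writes $\Delta_{I,J}$ as a
combination of minors of rank pairs whose column sets are proper subsets
of $J$. These vanish by induction.

Suppose $(I,J)$ is broken, with $r(k,j_t)\le t$ and $t<s$. Every minor
with columns $\{1,j_1,\dots,j_t\}$ comes from a rank pair with smaller
column sum, so it vanishes on $A$. By Laplace expansion, so does every
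minor with columns $J\cup\{1\}$. The pairs
$(I,(J\setminus\{j\})\cup\{1\})$ are also rank pairs with smaller column
sum. Lemma~\ref{lem:local}(3) now gives $\Delta_{I,J}(A)=0$.
\end{proof}

Gao and Yong \cite{GY} prove minimality in the polynomial ring by
placing $1$'s on the antidiagonal of $I\times J$ and $0$'s elsewhere.
That matrix is usually not in $\F$, so we must complete it without
making another equation nonzero.

Fix $(I,J)\in E_w$, with the notation of Definition~\ref{def:elusive}.
Note that $r(i_s,j_s)=s-1$. Let $c\in\{0,\dots,n\}$ be the largest
integer such that
\begin{equation}\label{eq:c}
r(k,c)\le|J\cap[c]|\qquad\text{and}\qquad r(k,c)<s.
\end{equation}
If $c>0$, then $t=r(k,c)$ satisfies $1\le t<s$ and $r(k,j_t)\le t$. As
$(I,J)$ is not broken, this forces $j_1=1$. Let
$Q=[n]\setminus(J\cup[c])$. By \eqref{eq:floor} and \eqref{eq:c},
\[
|Q|=n-c-s+|J\cap[c]|\ge k-s.
\]
Call the last $k-s$ elements of $Q$ the \textbf{tail}.

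\begin{definition}
The \textbf{test word} $v\in\W_{n,k}$ of $(I,J)$ has
\begin{enumerate}
\item the letters of $I$, in decreasing order, in the positions $J$;
\item the letter $i_s$ in the positions $[c]\setminus J$;
\item the letters of $[k]\setminus I$, in decreasing order, in the tail;
\item the letter $k$ in the other positions of $Q$.
\end{enumerate}
\end{definition}

Clearly $\Delta_{I,J}(M_v)\ne0$. Each of $i_1,\dots,i_{s-1}$ occurs once
in $v$, and the first occurrence of $i_s$ is in position $j_1$. Indeed,
if $c>0$ then $j_1=1$. If $c=0$ then $i_s<k$, since $i_s=k$ would give
$c\ge j_s$.

\begin{lemma}\label{lem:test}
Let $(I',J')$ be a rank pair with $\Delta_{I',J'}(M_v)\ne0$. Then
$I\subseteq I'$ and $J\subseteq J'\cup\{1\}$. If also $(I',J')\in E_w$,
then $(I',J')=(I,J)$.
\end{lemma}

\begin{proof}
The word $v$ maps $J'$ bijectively onto $I'$. Put $p=\max I'$,
$q=\max J'$ and $s'=|I'|$. Call a letter \emph{visible} if it is at most
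$p$ and occurs in $v_1\cdots v_q$. The letters of $I'$ are visible, so
there are at least $s'>r(p,q)$ visible letters. Exactly $\max(d,0)$
letters of $I$ are visible, where
\[
d=|I\cap[p]|+|J\cap[q]|-s.
\]

We first claim that no position of the tail in $[q]$ carries a letter at
most $p$. Suppose one does. Then $q>c$, and the positions in
$Q\setminus[q]$ carry distinct letters of $[p]\setminus I$ that occur
nowhere else. There are $n-q-|J\setminus[q]|$ such positions. So the
number of visible letters outside $I$ is
\[
|[p]\setminus I|-(n-q-|J\setminus[q]|)=p+q-n-d,
\]
and this number is positive. If $d\ge0$, then the total number of
visible letters is $p+q-n\le r(p,q)$, a contradiction. If $d<0$, then
$p<i_s$ and $q<j_s$, so \eqref{eq:floor} gives
\[
p+q-n-d=|[p]\setminus I|+|[q]\setminus J|+s-n
\le i_s+j_s-n-s\le r(i_s,j_s)-s<0,
\]
again a contradiction. This proves the claim, and it follows that
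$I'\subseteq I\cup\{k\}$.

Below, $J^*$ denotes a set that is either $J$ or
$(J\setminus\{1\})\cup\{j\}$ for some $j\in[c]\setminus J$. In the
latter case $(I,J^*)$ is broken, by \eqref{eq:c} with $t=r(k,c)$.

\emph{Case 1: $I'\subseteq I$.} Here $p\le i_s$ and $d\ge s'>r(p,q)$. We
begin as in \cite{GY}. Since $(I,J)$ is elusive, we have
$r(p,j_s)\ge|I\cap[p]|$ if $p<i_s$, and $r(i_s,q)\ge|J\cap[q]|$ if
$q<j_s$. If exactly one of $p<i_s$ and $q<j_s$ holds, this gives
$r(p,q)\ge d$. If both hold, then \eqref{eq:super} gives
\[
r(p,q)\ge r(p,j_s)+r(i_s,q)-(s-1)\ge d+1.
\]
So neither holds. Thus $p=i_s$, $q\ge j_s$ and $s'>r(p,q)\ge s-1$, which
forces $I'=I$.

If $J'$ met $Q$, then we would have $i_s=k$, $q>c$ and
$r(k,q)<s=|J\cap[q]|$, against the choice of $c$. Hence
$(I',J')=(I,J^*)$ for some $J^*$, and both conclusions follow.

\emph{Case 2: $k\in I'\setminus I$.} Here $p=k$, and $J'$ contains a
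position $j'\in Q$ with $v_{j'}=k$, so $q>c$. The other $s'-1$ letters
of $I'$ are visible letters of $I$. Therefore
\[
r(k,q)\le s'-1\le|J\cap[q]|\le s.
\]
By the choice of $c$ we have $r(k,q)\ge s$, so equality holds
throughout. Thus $q\ge j_s$ and
$(I',J')=(I\cup\{k\},J^*\cup\{j'\})$ for some $J^*$. This gives the
first conclusion.

For the second, we show that $(I',J')$ is not elusive. If it were, then
$r(i_s,q)\ge s=r(k,q)$, and \eqref{eq:super} would give
$r(k,j_s)\le r(i_s,j_s)<s$. Then $c\ge j_s$, so $J^*\subseteq[c]$. The
$s$th smallest element $j$ of $J'$ would satisfy $r(k,j)\le r(k,c)<s$,
which is impossible for an elusive pair of size $s+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}, parts 2 and 3]
(2) Let $v$ be the test word of $(I,J)\in E_w$. Then $M_v\notin V_w$,
and by Lemma~\ref{lem:test} every other minor indexed by $E_w$ vanishes
at $M_v$.

(3) Let $G$ be a family of minors that defines $\PRV$ as a set, and let
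$v$ be the test word of $(I,J)\in E_w$. Some $\Delta_{I'',J''}\in G$ is
nonzero at $M_v$. It remains nonzero when all entries of $M_v$ outside
$I''\times J''$ are replaced by $0$. Since it lies in $\p$, the minor of
some rank pair $(I',J')$ is nonzero on this new matrix. Then
$I'\subseteq I''$, $J'\subseteq J''$ and $\Delta_{I',J'}(M_v)\ne0$.
Lemma~\ref{lem:test} gives $I\subseteq I''$ and
$J\subseteq J''\cup\{1\}$. So each member of $G$ arises from at most
$\sum_s\binom ks\binom{k+1}s=\binom{2k+1}k\le4^k$ members of $E_w$.
\end{proof}

Two questions remain. Theorem~\ref{thm:count} leaves a factor of
$\sqrt2$ undecided for Schubert varieties. Also, $E_w$ may contain
minors that are not flag minors, and Theorem~\ref{thm:excursion}
guarantees a minimal family of flag minors only when $T_w$ has no member
of size $k$.

\begin{open}
Does $\max_{w\in S_n}\mu(w)/\binom n{\lfloor n/2\rfloor}$ tend to $2$?
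\end{open}

\begin{open}
For every Fubini word $w$, describe in closed form a subfamily of $T_w$
that is minimal under inclusion among those passing the Word Test.
\end{open}

\end{document}
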